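\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{An elementary derivation of the entropy gain\\ in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Holevo's lower bound for the entropy gain of a regular channel, and of his formula $\log|\det K|$ for the minimal entropy gain of a Bosonic Gaussian channel. The bound is obtained by summing an operator form of the inequality $\log x\le x-1$, without monotonicity of the relative entropy. Its sharpness in the Gaussian case follows by applying the same bound to a second channel, which restores the input state. No entropy has to be computed.
\end{abstract}

\section{Introduction}

Let $\Phi$ be a channel in a separable Hilbert space $\mathcal{H}$, and let $H(\rho)$ denote the von Neumann entropy\footnote{All logarithms are natural.} of a state $\rho$. The \textit{minimal entropy gain} of $\Phi$ is
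\begin{equation*}
G(\Phi)=\inf_{\rho:\,H(\rho)<\infty}\bigl(H(\Phi[\rho])-H(\rho)\bigr).
\end{equation*}
Alicki \cite{al} considered this quantity in finite dimensions, where it cannot be positive. For infinite dimensions Holevo \cite{h} established the following two results.
\begin{enumerate}
\item If $\Phi[I]$ exists as a bounded operator and $H(\rho)<\infty$, then
\begin{equation}\label{main}
H(\Phi[\rho])-H(\rho)\ge \Tr\Phi[\rho]\,(-\log\Phi[I]).
\end{equation}
\item A Bosonic Gaussian channel with nondegenerate scaling matrix $K$ has $\Phi[I]=|\det K|^{-1}I$ and $G(\Phi)=\log|\det K|$, and Gaussian inputs suffice for the infimum.
\end{enumerate}

In \cite{h} the first statement is deduced from monotonicity of the relative entropy \cite{lin}, applied to $\rho$ and the Gibbs states of a Hamiltonian constructed from $\rho$. The second rests on the normal mode decomposition and on high temperature asymptotics of partition functions and entropies. Monotonicity has several other proofs, based for example on the relative modular operator \cite{np}, on complex interpolation \cite{mhr}, or on an integral formula for the relative entropy \cite{fr}, but it remains a substantial ingredient. The closest work that avoids it is due to Buscemi, Das and Wilde \cite{bdw}. Their argument, based on the operator Jensen inequality, gives the consequence of (\ref{main}) for scalar $\Phi[I]$, but not (\ref{main}) itself (see the remarks in Sec.~\ref{LB}).

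Here both statements are proved in full, and no entropy inequality is taken from elsewhere. For the first we follow the classical proof of the log-sum inequality, which bounds each logarithm by its tangent and adds the results. The operator tangent inequality is standard and comes from expanding a square. For the second we observe that if a channel $\Psi$ takes $\Phi[\rho]$ back to $\rho$, then a lower bound for the gain of $\Psi$ is an upper bound for the gain of $\Phi$ at $\rho$. A suitable $\Psi$ can be written down at once, and it also gives an explicit rate of convergence to the infimum.

\section{The lower bound}\label{LB}

Following \cite{h}, we call a channel $\Phi[\rho]=\sum_jV_j\rho V_j^*$, $\sum_jV_j^*V_j=I$, \textit{regular} if $\sum_j\|V_j^*\psi\|^2$ is finite for every $\psi\in\mathcal{H}$. By the uniform boundedness principle, the relation
\begin{equation}\label{reg}
\langle\psi|\Phi[I]|\psi\rangle=\sum_j\|V_j^*\psi\|^2
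\end{equation}
then defines a bounded positive operator $\Phi[I]$.

For a state $\tau$ and a bounded operator $A\ge0$ with spectral measure $E$, the expectation of $-\log A$ is understood as
\begin{equation*}
\Tr\tau(-\log A)=\int(-\log a)\,\Tr\tau E(da)\in(-\infty,+\infty],
\end{equation*}
where $-\log0=+\infty$. It respects countable mixtures of states $\tau$, and by monotone convergence it is the limit of $-\Tr\tau\log(A+\delta)$ as $\delta\downarrow0$. (Scalars stand for multiples of $I$.) In this notation $H(\tau)=\Tr\tau(-\log\tau)$.

The following lemma is the tangent form of the operator concavity of the logarithm, cf.\ \cite[Ch.~V]{bh}. The integral in it is the derivative of the logarithm, familiar from Lieb's work \cite{lieb}.

\begin{lemma}\label{L}
If $X,Y$ are bounded positive operators with bounded inverses, then
\begin{equation}\label{tan}
\log X-\log Y\le\int_0^\infty(Y+t)^{-1}X(Y+t)^{-1}dt-I.
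\end{equation}
\end{lemma}

\textit{Proof.} With $X_t=X+t$ and $Y_t=Y+t$ we have
\begin{equation*}
0\le(X_t^{-1}-Y_t^{-1})X_t(X_t^{-1}-Y_t^{-1})=Y_t^{-1}(X-Y)Y_t^{-1}-(Y_t^{-1}-X_t^{-1}).
\end{equation*}
Integrate over $t\ge0$, using the norm convergent integrals
\begin{equation*}
\int_0^\infty(Y_t^{-1}-X_t^{-1})\,dt=\log X-\log Y,\qquad\int_0^\infty YY_t^{-2}dt=I.\quad\square
\end{equation*}

\begin{proposition}\label{P1}
For a regular channel $\Phi$, the inequality (\ref{main}) holds at every state $\rho$ of finite entropy. In particular $G(\Phi)\ge-\log\|\Phi[I]\|$. If $H(\rho)=\infty$, then also $H(\Phi[\rho])=\infty$.
\end{proposition}

\textit{Proof.} Let $\rho=\sum_k\lambda_k|e_k\rangle\langle e_k|$ with orthonormal $e_k$ and $\lambda_k>0$. Fix $\varepsilon>0$ and put
\begin{equation*}
\sigma_k=\Phi[|e_k\rangle\langle e_k|],\qquad\sigma=\Phi[\rho]=\sum_k\lambda_k\sigma_k,\qquad B=\Phi[I]+\varepsilon.
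\end{equation*}
Bessel's inequality for the vectors $V_j^*\psi$, together with (\ref{reg}), shows that every partial sum of $\sum_k\sigma_k$ is at most $B$. The integral
\begin{equation*}
T=\int_0^\infty(B+t)^{-1}\sigma(B+t)^{-1}dt
\end{equation*}
converges in trace norm and $T\ge0$, so
\begin{equation}\label{one}
\sum_k\Tr\sigma_kT\le\Tr BT=\int_0^\infty\Tr\sigma B(B+t)^{-2}dt=\Tr\sigma=1.
\end{equation}

For $\delta>0$, Lemma \ref{L} with $X=(\sigma+\delta)/\lambda_k$ and $Y=B$ reads
\begin{equation*}
-\log\lambda_k\le-\log(\sigma+\delta)+\log B+\lambda_k^{-1}(T+\delta B^{-1})-I.
\end{equation*}
Take the expectation in the state $\sigma_k$, let $\delta\downarrow0$ and multiply by $\lambda_k$:
\begin{equation*}
-\lambda_k\log\lambda_k\le\lambda_k\Tr\sigma_k(-\log\sigma)+\lambda_k\Tr\sigma_k\log B+\bigl(\Tr\sigma_kT-\lambda_k\bigr).
\end{equation*}
Now sum over $k$. On the right, the first series has nonnegative terms and the other two converge absolutely. The last one has nonpositive sum by (\ref{one}). Hence
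\begin{equation*}
H(\rho)\le H(\sigma)+\Tr\sigma\log(\Phi[I]+\varepsilon).
\end{equation*}
The last term is finite, which settles the case $H(\rho)=\infty$. If $H(\rho)<\infty$, we rearrange and let $\varepsilon\downarrow0$ to get (\ref{main}). $\square$

\medskip
\textbf{Remarks} 1. The bound of \cite{bdw} is $H(\Phi[\rho])-H(\rho)\ge H(\rho\|\Phi^*[\Phi[\rho]])$, with the relative entropy on the right. By Klein's inequality this is at least $-\log\Tr\Phi[\rho]\Phi[I]$, which equals the right side of (\ref{main}) when $\Phi[I]$ is scalar. In general their bound does not contain (\ref{main}). For example, take $\Phi[\rho]=\rho_0\Tr\rho$ in dimension $d$ and $\rho=I/d$. Then (\ref{main}) gives the exact gain $H(\rho_0)-\log d$, while their bound gives $-\log\Tr\rho_0^2-\log d$.

2. Complete positivity plays no part in the proof, which uses only that the $\sigma_k$ are states whose partial sums are at most $B$. It therefore applies to positive trace preserving maps, possibly with different input and output spaces, whenever the operators $\Phi[P]$ are uniformly bounded over finite rank projections $P$. In that case $\Phi[I]$ means their supremum.

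\section{Bosonic Gaussian channels}\label{GC}

Let $W(z)$, $z\in\mathbb{R}^{2s}$, be an irreducible Weyl system in $\mathcal{H}$,
\begin{equation*}
W(z)W(z')=\exp\left(\tfrac{i}{2}z^\top\Delta z'\right)W(z+z').
\end{equation*}
We use canonical coordinates, in which $\Delta$ is a direct sum of blocks $\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. This loses no generality, since a change of coordinates replaces the matrix $K$ below by a similar one. We need the following basic facts, see \cite[Ch.~V]{hb1} and \cite[Ch.~12]{hb2}.
\begin{enumerate}
\item[(a)] A state $\rho$ is determined by its characteristic function $\phi_\rho(z)=\Tr\rho W(z)$. With $dz=(2\pi)^{-s}d^{2s}z$, the orthogonality relation
\begin{equation*}
\int|\langle\psi|W(z)\varphi\rangle|^2dz=\|\psi\|^2\|\varphi\|^2
\end{equation*}
holds for all $\psi,\varphi\in\mathcal{H}$.
\item[(b)] Each real symmetric matrix $\alpha\ge\pm\frac{i}{2}\Delta$ defines a centered Gaussian state $\rho_\alpha$, with characteristic function $\exp(-\frac12z^\top\alpha z)$. For scalar $\alpha$ this is a product of $s$ oscillator states with geometric eigenvalue distribution, so its entropy is finite.
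\item[(c)] Each real matrix $K$ and real symmetric matrix $\mu$ with
\begin{equation}\label{cp}
\mu\ge\pm\tfrac{i}{2}(\Delta-K^\top\Delta K)
\end{equation}
define a centered Gaussian channel $\Phi=\Phi_{K,\mu}$ by
\begin{equation}\label{ch}
\phi_{\Phi[\rho]}(z)=\phi_\rho(Kz)\exp\left(-\tfrac12z^\top\mu z\right).
\end{equation}
Thus $\Phi$ takes $\rho_\alpha$ to the Gaussian state with covariance matrix $K^\top\alpha K+\mu$.
\end{enumerate}

\begin{proposition}\label{P2}
If $\det K\ne0$, then the channel $\Phi=\Phi_{K,\mu}$ is regular, and
\begin{equation*}
\Phi[I]=|\det K|^{-1}I,\qquad G(\Phi)=\log|\det K|.
\end{equation*}
More precisely, let $m=\frac12+\|K^{-1}\|^2\left(\|\mu\|+\frac12\right)$. If $\alpha\ge rI$ with $r>m$, then $H(\rho_\alpha)<\infty$ and
\begin{equation}\label{rate}
0\le H(\Phi[\rho_\alpha])-H(\rho_\alpha)-\log|\det K|\le-s\log\left(1-\frac{m}{r}\right).
\end{equation}
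\end{proposition}

\textit{Proof.} We find $\Phi[I]$ by the usual averaging over displacements. For a state $\tau$ put $\tau_x=W(\Delta^{-1}x)\tau W(\Delta^{-1}x)^*$. Its characteristic function is $\exp(iz^\top x)\phi_\tau(z)$, so (\ref{ch}) gives $\Phi[\tau_x]=(\Phi[\tau])_{K^\top x}$. By (a) and the spectral decomposition, $\int\langle\psi|\tau_x|\psi\rangle dx=\|\psi\|^2$ for every state $\tau$. Let $V_j$ be Kraus operators of $\Phi$. Using this identity for $\tau$ and then for $\Phi[\tau]$, and noting that all integrands are nonnegative, we obtain
\begin{equation*}
\sum_j\|V_j^*\psi\|^2=\int\langle\psi|\Phi[\tau_x]|\psi\rangle dx=\int\langle\psi|(\Phi[\tau])_{K^\top x}|\psi\rangle dx=\frac{\|\psi\|^2}{|\det K|}.
\end{equation*}
So $\Phi$ is regular with $\Phi[I]=|\det K|^{-1}I$, and Proposition \ref{P1} yields
\begin{equation}\label{low}
H(\Phi[\rho])\ge H(\rho)+\log|\det K|
\end{equation}
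for all states $\rho$ and all Gaussian channels with $\det K\neq0$. In particular every $\rho_\alpha$ has finite entropy, because the channel $\Phi_{I,\,\|\alpha\|I-\alpha}$ takes it to a state with scalar covariance matrix.

It remains to prove the upper estimate in (\ref{rate}). Put
\begin{equation*}
c=\sqrt{1-m/r},\qquad L=cK^{-1},\qquad\nu=(1-c^2)\alpha-L^\top\mu L.
\end{equation*}
The pair $(L,\nu)$ satisfies (\ref{cp}). Indeed, $(1-c^2)\alpha\ge mI$, whereas the Hermitian matrices $L^\top\mu L\pm\frac{i}{2}(\Delta-L^\top\Delta L)$ have norm at most $m$. The channel $\Psi=\Phi_{L,\nu}$ takes $\Phi[\rho_\alpha]$ back to $\rho_\alpha$, since
\begin{equation*}
L^\top(K^\top\alpha K+\mu)L+\nu=\alpha.
\end{equation*}
Applying (\ref{low}) to the channel $\Psi$ and the state $\Phi[\rho_\alpha]$, we get
\begin{equation*}
H(\rho_\alpha)\ge H(\Phi[\rho_\alpha])+\log|\det L|=H(\Phi[\rho_\alpha])+2s\log c-\log|\det K|.
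\end{equation*}
This proves (\ref{rate}). Taking $\alpha=rI$ with $r\to\infty$ and comparing with (\ref{low}), we conclude that $G(\Phi)=\log|\det K|$. $\square$

\medskip
\textbf{Remark.} The idea of reversing one Gaussian channel by another is known. In \cite{bdw} an amplifier serves as a recovery map for an attenuator. Lami, Das and Wilde \cite{ldw} show that the Petz recovery map for a Gaussian channel and a Gaussian state is Gaussian, and their noise matrix is related to their scaling matrix just as $\nu$ is to $L$. We do not need the Petz map itself. Shrinking $K^{-1}$ by a factor $c$ close to $1$ already leaves enough noise for (\ref{cp}) to hold.

\section{Closing remarks}

The estimate (\ref{rate}) shows that the infimum $G(\Phi)$ is approached along any family of Gaussian states for which the least eigenvalue of the covariance matrix tends to infinity. This includes the high temperature Gibbs states used in \cite{h}.

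Formally, (\ref{main}) is monotonicity of the relative entropy for the pair $(\rho,I)$. The proof can be short because these two operators commute, so that only the scalars $\lambda_k$ enter on the input side, and one operator $T$ serves for all of them. The argument does not give monotonicity for general pairs. For this reason we have not reproved the supplementary Proposition~3 of \cite{h}, which compares a state with the Gaussian state having the same first and second moments. That comparison is not needed for either of the two main results.

\end{document}
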